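\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{convention}{Convention}

\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Out}{\mathbf{O}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Folner}{F{\o}lner}
\newcommand{\darrow}{\xrightarrow{\;\mathrm{d}\;}}

\title{A short proof of the central limit theorem\\ for invariant distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
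\maketitle

\begin{abstract}
If the law of a random object is invariant under an amenable group, averages over \Folner\ sets of the group are consistent estimators. Austern and Orbanz have shown that they satisfy a central limit theorem under a conditional mixing condition. We give a short, self-contained proof of that theorem, for discrete and continuous groups and without assuming ergodicity. An exact identity writes the error in Stein's equation as one integral over the group. Mixing dominates the integrand, and the mean ergodic theorem makes it vanish pointwise. The proof needs no truncation, no cut-off radius, and no fourth-order estimate. It also shows that mixing is required only at single points rather than pairs, and that the \Folner\ sequence need not be tempered.
\end{abstract}

\section{Introduction}

Many estimators are averages over transformations. The sample mean of a time series averages over shifts in time, and the window estimator of a random field averages over translations or rigid motions of space. If the transformations form an amenable group and preserve the law of the data, such averages converge by an ergodic theorem \cite{Lindenstrauss}. Their fluctuations are described by a central limit theorem of Austern and Orbanz \cite[Theorem 4]{AO}, which extends Bolthausen's theorem for fields on a grid \cite{Bolthausen} to general groups and to non-ergodic distributions.

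The proofs in \cite{Bolthausen} and \cite{AO} separate near from far terms at a radius that grows with the sample. They truncate the variables, and balance several errors against each other. We show that these steps can be omitted: The theorem follows from a telescoping sum and dominated convergence.

\subsection{Overview}\label{sec:overview}

In this informal summary, the group $\G$ is countably infinite. It acts on a random object $X$ without changing its law, and $f$ is a real-valued function. Write $\E[\,\cdot\,|\G]$ for conditioning on the invariant events, and set
\[
Y_\phi:=f(\phi X)-\E[f(X)|\G]
\qquad\text{and}\qquad
S_n:=|\A_n|^{-1/2}\sum_{\phi\in\A_n}Y_\phi\;,
\]
for finite sets $\A_n\subset\G$ that are asymptotically invariant under translation. The theorem states that $S_n\darrow\eta Z$, where $Z$ is an independent standard normal variable and
\[
\eta^2=\sum_{\psi\in\G}\gamma(\psi)\qquad\text{for}\qquad\gamma(\psi):=\E[Y_eY_\psi|\G]\;.
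\]

\begin{example}
If $X=(X_j)_{j\in\mathbb{Z}^r}$ is a stationary field, $\G=\mathbb{Z}^r$ acts by shifts, and $f(X)=X_0$, one may choose $\A_n$ as a box. Then $S_n$ is the scaled error of the window estimator, and $\eta^2$ is the sum of the conditional autocovariances.
\end{example}

\subsubsection*{Sketch of the argument}
By the Fourier form of Stein's method \cite{Stein,Tikhomirov,Bolthausen}, it suffices to show
\begin{equation}\label{eq:goal}
\E\bigl[(S_n-is\eta^2)e^{isS_n}\big|\G\bigr]\;\longrightarrow\;0\qquad\text{for }s\in\R\;.
\end{equation}
Fix $\phi\in\A_n$, and delete the terms of $S_n$ one spherical shell at a time, starting at $\phi$ and continuing until none are left. That turns $e^{isS_n}-1$ into a telescoping sum. If we multiply by $Y_\phi$ and sum over $\phi$, we obtain
\[
S_n(e^{isS_n}-1)=is\sum_{\psi\in\G}K_n(\psi)
\qquad\text{where}\qquad
K_n(\psi)=\frac{1}{|\A_n|}\sum_{\phi\in\A_n\cap\psi^{-1}\A_n}Y_\phi Y_{\psi\phi}W_n(\phi,\psi)\;.
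\]
The weights satisfy $|W_n|\le1$, and have two further properties:
\begin{itemize}
\item $W_n(\phi,\psi)$ involves no shell closer to $\phi$ than the one containing $\psi\phi$. Mixing therefore bounds $\E[K_n(\psi)|\G]$ by a summable function of $\psi$, uniformly in $n$.
\item For fixed $\psi$, only a bounded number of terms have been deleted, so $W_n(\phi,\psi)\approx e^{isS_n}$. The ergodic theorem for $Y_eY_\psi$ therefore gives $K_n(\psi)\approx\gamma(\psi)e^{isS_n}$.
\end{itemize}
Dominated convergence in $\psi$ now yields \eqref{eq:goal}.

\subsection{Relationship to existing results}

The ingredients have precedents. Telescoping over all distances in Stein's method was used for sequences by Sunklodas \cite{Sunklodas}, and subsequently by Lepp\"anen and Stenlund \cite{LS}. Austern and Orbanz telescope over the shells beyond their cut-off radius. Dedecker \cite{Dedecker} identifies the variance by the ergodic theorem in a proof for $\mathbb{Z}^r$, and for that group, it is due to him that mixing at single points suffices. Our contribution is to combine these ideas so that a single passage to the limit proves the theorem on every amenable group. Appendix~\ref{sec:comments} compares the arguments.

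The Berry--Esseen bounds in \cite{AO}, and the extension to triangular arrays and randomized averages in Section 5 of that work, are separate results, which we do not treat.

\section{Background and definitions}

We adopt the setting of \cite{AO}. For a random variable $U$, we write $\|U\|_p:=\E[|U|^p]^{1/p}$.

\subsection{Conditions on the group}

Let $\G$ be a locally compact, second-countable Hausdorff group with identity $e$ and left Haar measure $|\cdot|$. We use three standard facts \cite[Chapter 2]{Folland}. First, $|\G|<\infty$ if and only if $\G$ is compact. Second, there is a homomorphism $\Delta:\G\to(0,\infty)$ with $|D\phi|=\Delta(\phi)|D|$ for all Borel sets $D$, so right translations preserve null sets. The group is \textbf{unimodular} if $\Delta\equiv1$. Third, discrete, abelian, and compact groups are unimodular.

A \textbf{\Folner\ sequence} consists of compact sets $\A_n$ of positive measure such that
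\begin{equation}\label{eq:folner}
a_n(\psi):=\frac{|\A_n\cap\psi^{-1}\A_n|}{|\A_n|}\;\xrightarrow{n\to\infty}\;1\qquad\text{for every }\psi\in\G\;.
\end{equation}
The definition in \cite{AO} involves compact sets in place of $\psi$, and implies \eqref{eq:folner}.

We equip $\G$ with a left-invariant metric $d$ whose balls $\B_t:=\{\psi\,|\,d(e,\psi)\le t\}$ are Borel sets of finite measure, and satisfy
\begin{equation}\label{eq:growth}
|\B_{k+1}\setminus\B_k|\le\kappa\,|\B_k\setminus\B_{k-1}|\qquad\text{for some }\kappa<\infty\text{ and all large }k\in\mathbb{N}\;.
\end{equation}
(In \cite{AO}, this is written as a bound on the ratio, and finiteness is implicit.) A group with such a metric and a \Folner\ sequence is called \textbf{nice}.

\subsection{Invariance and ergodicity}

Let $\G$ act on a standard Borel space $\X$ by a jointly measurable map $(\phi,x)\mapsto\phi x$. A random element $X$ of $\X$ is \textbf{$\G$-invariant} if $\phi X$ has the same law $P$ as $X$ for all $\phi$. The $\sigma$-algebra $\sigma(\G)$ consists of those Borel sets $D$ for which $\phi D\triangle D$ is null for every $\phi$ and every invariant law. If $P$ is trivial on $\sigma(\G)$, then $X$ is \textbf{$\G$-ergodic}. We denote conditioning on $\sigma(\G)$ by $\E[\,\cdot\,|\G]$, and set $\Cov[U,V|\G]:=\E[UV|\G]-\E[U|\G]\E[V|\G]$. By definition of $\sigma(\G)$, invariance implies
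\begin{equation}\label{eq:invariance}
\E[h(\phi X)|\G]=\E[h(X)|\G]\quad\text{a.s.}\qquad\text{for }\phi\in\G\text{ and }h\in L_1(P)\;.
\end{equation}

\begin{convention}
The probability space is $(\X,P)$, and $X$ is the identity map. Conditional expectations are computed from a fixed regular conditional distribution. They are hence jointly measurable in any parameters, and Fubini's theorem applies to them.
\end{convention}

\subsection{Estimation}

For a measurable function $f:\X\to\R$, the estimator and its scaled error are
\[
\F_n(f,X):=\frac{1}{|\A_n|}\int_{\A_n}f(\phi X)|d\phi|
\qquad\text{and}\qquad
S_n:=\sqrt{|\A_n|}\,\bigl(\F_n(f,X)-\E[f(X)|\G]\bigr)\;.
\]

\section{Conditional mixing}

For $G\subset\G$, let $\sigma_f(G)$ be the $\sigma$-algebra generated by the variables $f(\psi X)$ with $\psi\in G$. The \textbf{conditional mixing coefficient} of \cite{AO} is
\[
\alpha(t|\G):=\sup\bigl\|P(A\cap B|\G)-P(A|\G)P(B|\G)\bigr\|_1\;.
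\]
The supremum runs over all $A\in\sigma_f(\{\phi_1,\phi_2\})$ and $B\in\sigma_f(G)$, where $\phi_1,\phi_2\in\G$ and $G\subset\G$ are such that $d(\phi_j,\psi)>t$ for $j=1,2$ and all $\psi\in G$. We define the \textbf{one-point coefficient} $\alpha_1(t|\G)$ by restricting the supremum to $\phi_1=\phi_2$. Both coefficients are non-increasing in $t\ge0$, and
\[
\alpha_1(t|\G)\le\alpha(t|\G)\le1\;.
\]

\section{The limit theorem}

We assume that either
\begin{equation}\label{H1}
\|f(X)\|_2<\infty\qquad\text{and}\qquad\alpha_1(K|\G)=0\quad\text{for some }K\in\mathbb{N}\;,
\end{equation}
or that, for some $\varepsilon>0$,
\begin{equation}\label{H2}
\|f(X)\|_{2+\varepsilon}<\infty\qquad\text{and}\qquad\int_\G\alpha_1(d(e,\psi)|\G)^{\frac{\varepsilon}{2+\varepsilon}}|d\psi|<\infty\;.
\end{equation}

\begin{theorem}\label{thm:CLT}
Let a nice group $\G$ with \Folner\ sequence $(\A_n)$ act measurably on a standard Borel space, and let $X$ be $\G$-invariant. Suppose $f$ satisfies \eqref{H1} or \eqref{H2}. Then
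\[
\eta^2:=\int_\G\gamma(\psi)|d\psi|\qquad\text{where}\qquad\gamma(\psi):=\Cov[f(X),f(\psi X)|\G]
\]
is almost surely absolutely convergent and non-negative, and
\begin{equation}\label{eq:conditional:CLT}
\bigl\|\E[e^{itS_n}|\G]-e^{-t^2\eta^2/2}\bigr\|_1\;\xrightarrow{n\to\infty}\;0\qquad\text{for all }t\in\R\;.
\end{equation}
In particular, $S_n\darrow\eta Z$ for a standard normal variable $Z$ independent of $\eta$. If $X$ is $\G$-ergodic, $\eta$ is almost surely constant.
\end{theorem}

Theorem 4 of \cite{AO} assumes \eqref{H1} or \eqref{H2} for the larger coefficient $\alpha$, and a tempered \Folner\ sequence. It is therefore contained in Theorem~\ref{thm:CLT}. Its variance formula is written with $\E[f(X)f(\psi X)|\G]$ in place of $\gamma(\psi)$, and refers to conditionally centered $f$, as does its proof.

\begin{remark}
(a) By \eqref{eq:conditional:CLT}, the pair $(S_n,\eta)$ converges in distribution to $(\eta Z,\eta)$. Hence $S_n/\eta\darrow Z$ whenever $\eta>0$ almost surely.
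(b) If $\G$ is not unimodular, the hypotheses force $S_n=0$ almost surely, see Lemma~\ref{lem:degenerate}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AO} M. Austern and P. Orbanz. Limit theorems for distributions invariant under groups of transformations. \emph{Ann. Statist.} 50 (2022), 1960--1991. Numbering refers to the version \emph{Limit theorems for invariant distributions}, arXiv:1806.10661.
\bibitem{Bolthausen} E. Bolthausen. On the central limit theorem for stationary mixing random fields. \emph{Ann. Probab.} 10 (1982), 1047--1050.
\bibitem{Davydov} Yu. A. Davydov. Convergence of distributions generated by stationary stochastic processes. \emph{Theory Probab. Appl.} 13 (1968), 691--696.
\bibitem{Dedecker} J. Dedecker. A central limit theorem for stationary random fields. \emph{Probab. Theory Related Fields} 110 (1998), 397--426.
\bibitem{EW} M. Einsiedler and T. Ward. \emph{Ergodic Theory with a View towards Number Theory}. Springer, 2011.
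\bibitem{Folland} G. B. Folland. \emph{A Course in Abstract Harmonic Analysis}. CRC Press, 1995.
\bibitem{LS} J. Lepp\"anen and M. Stenlund. Sunklodas' approach to normal approximation for time-dependent dynamical systems. \emph{J. Stat. Phys.} 181 (2020), 1523--1564.
\bibitem{Lindenstrauss} E. Lindenstrauss. Pointwise theorems for amenable groups. \emph{Invent. Math.} 146 (2001), 259--295.
\bibitem{Rio} E. Rio. Covariance inequalities for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 29 (1993), 587--597.
\bibitem{Stein} C. Stein. A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \emph{Proc. Sixth Berkeley Symp.} 2 (1972), 583--602.
\bibitem{Sunklodas} J. Sunklodas. On normal approximation for strongly mixing random variables. \emph{Acta Appl. Math.} 97 (2007), 251--260.
\bibitem{Tikhomirov} A. N. Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25 (1980), 790--809.
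\end{thebibliography}

\appendix

\section{Proof overview and auxiliary results}

\subsection{Proof overview}

We need two classical tools, the mean ergodic theorem and a covariance inequality, and prove both in Appendix~\ref{sec:aux}. Appendix~\ref{sec:reduction} disposes of compact and of non-unimodular groups. Appendix~\ref{sec:main} then carries out the argument sketched in Section~\ref{sec:overview}.

\subsection{Comments on other proof techniques}\label{sec:comments}

Bolthausen \cite{Bolthausen} also establishes a form of \eqref{eq:goal}. He reduces to bounded variables, chooses a growing radius, and estimates three error terms, one of which is a fourth-order sum of covariances. Austern and Orbanz \cite{AO} estimate four terms in a conditional Wasserstein distance. Besides a radius and a truncation level, they must choose two thresholds that keep $\eta$ away from $0$ and $\infty$. In both proofs, the fourth-order term compares one pair of variables with another, and requires mixing for pairs. The expansions in \cite{Sunklodas,LS} aim at rates of convergence, and use higher moments. Dedecker \cite{Dedecker} applies Lindeberg's method along the lexicographic order of $\mathbb{Z}^r$, which has no analogue on a general group.

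In the proof below, the lag $\psi$ is held fixed while $n\to\infty$. The product $Y_eY_\psi$ is then a single integrable function, and the ergodic theorem replaces the fourth-order estimate. The Taylor remainder is handled by dominated convergence, which replaces truncation. We never divide by $\eta$.

\subsection{Auxiliary results}\label{sec:aux}

The first result is the mean ergodic theorem, with its usual Hilbert space proof \cite{EW}.

\begin{lemma}[Mean ergodic theorem]\label{lem:ergodic}
If $h\in L_1(P)$, then $\F_n(h,X)\to\E[h(X)|\G]$ in $L_1$.
\end{lemma}

\begin{proof}
Both sides are linear $L_1$-contractions in $h$, so it suffices to consider a set of functions that spans a dense subspace of $L_2(P)$. If $h=u\circ\psi-u$ for some $u\in L_2(P)$ and $\psi\in\G$, then $\E[h(X)|\G]=0$ by \eqref{eq:invariance}, and
\[
\|\F_n(h,X)\|_1\le\|u\|_1\,|\psi\A_n\triangle\A_n|/|\A_n|=2\|u\|_1(1-a_n(\psi))\to0\;.
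\]
If $h$ is orthogonal to all such differences, then $\|h\circ\psi-h\|_2^2=-2\langle h,h\circ\psi-h\rangle=0$ for all $\psi$. By Fubini's theorem, almost every $x$ satisfies $h(\phi x)=h(x)$ for almost all $\phi$. Thus $\F_n(h,X)=h(X)$ almost surely. Moreover, each set $\{h>b\}$ agrees up to a null set with $\{x\,|\,h(\phi x)>b\text{ for almost all }\phi\}$. The latter is Borel, and is strictly invariant since right translations preserve null sets. Hence $h(X)=\E[h(X)|\G]$ almost surely.
\end{proof}

We next divide the group into shells. Set
\[
\Out_0:=\G\;,\qquad\Out_k:=\G\setminus\B_k\quad\text{for }k\ge1\;,\qquad\C_k:=\Out_k\setminus\Out_{k+1}\;,
\]
and let $k(\psi)$ be the index of the shell $\C_k$ that contains $\psi$. Choose $p:=2$ under \eqref{H1}, and $p:=2+\varepsilon$ under \eqref{H2}. With the convention $0^0:=0$, define
\[
\rho_0:=1\;,\qquad\rho_k:=\alpha_1(k|\G)^{1-2/p}\quad\text{for }k\ge1\;,\qquad\rho(\psi):=\rho_{k(\psi)}\;.
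\]
Either hypothesis implies
\begin{equation}\label{eq:rho}
\int_\G\rho(\psi)|d\psi|=\sum_{k\ge0}|\C_k|\rho_k<\infty\;.
\end{equation}
Indeed, the sum has finitely many non-zero terms under \eqref{H1}. Under \eqref{H2}, monotonicity of $\alpha_1$ and \eqref{eq:growth} give $|\C_k|\rho_k\le\kappa\int_{\C_{k-1}}\alpha_1(d(e,\psi)|\G)^{\varepsilon/(2+\varepsilon)}|d\psi|$ for large $k$. From here on, we need not distinguish the two cases.

The second result is a conditional version of Davydov's inequality \cite{Davydov}. The proof is that of Rio \cite{Rio}.

\begin{lemma}[Covariance bound]\label{lem:cov}
Let $\phi\in\G$ and $k\ge0$. If a complex variable $V\in L_p$ is $\sigma_f(\phi\Out_k)$-measurable up to null sets, then
\[
\bigl\|\Cov[f(\phi X),V|\G]\bigr\|_1\le8\rho_k\|f(X)\|_p\|V\|_p\;.
\]
\end{lemma}

\begin{proof}
Set $a:=\alpha_1(k|\G)$ if $k\ge1$, and $a:=1$ if $k=0$. Let $U$ be the positive or negative part of $f(\phi X)$, and suppose first that $V\ge0$. Then
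\[
\Cov[U,V|\G]=\int_0^\infty\!\!\int_0^\infty\Cov\bigl[\I\{U>u\},\I\{V>v\}\big|\G\bigr]\,du\,dv\;.
\]
For $k\ge1$, all points of $\phi\Out_k$ are at distance more than $k$ from $\phi$. For every $k$, the $L_1$-norm of the integrand is therefore at most
\[
\min\{a,P(U>u),P(V>v)\}=\int_0^a\I\{r<P(U>u)\}\,\I\{r<P(V>v)\}\,dr\;.
\]
The quantile function $Q_U(r):=\int_0^\infty\I\{r<P(U>u)\}du$ has the same law as $U$ if $r$ is uniform on $(0,1)$, and likewise for $V$. H\"older's inequality gives
\[
\bigl\|\Cov[U,V|\G]\bigr\|_1\le\int_0^aQ_U(r)Q_V(r)\,dr\le\rho_k\|U\|_p\|V\|_p\;.
\]
In general, split $f(\phi X)$ into two and $V$ into four non-negative parts.
\end{proof}

\section{Proof of the limit theorem}

Abbreviate $m:=\E[f(X)|\G]$ and $Y_\phi:=f(\phi X)-m$, so that $S_n=|\A_n|^{-1/2}\int_{\A_n}Y_\phi|d\phi|$. For each $\phi$, we have $m\circ\phi=m$ almost surely, and hence
\begin{equation}\label{eq:shift}
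(Y_{\psi\phi})_{\psi\in\G}=(Y_\psi\circ\phi)_{\psi\in\G}\qquad\text{almost surely.}
\end{equation}
By \eqref{eq:invariance}, it follows that $\gamma(\psi)=\E[Y_\phi Y_{\psi\phi}|\G]=\Cov[f(\phi X),f(\psi\phi X)|\G]$. Since $\psi\phi=\phi(\phi^{-1}\psi\phi)$, Lemma~\ref{lem:cov} shows
\begin{equation}\label{eq:gamma}
\|\gamma(\psi)\|_1\le8\|f(X)\|_p^2\,\rho(\phi^{-1}\psi\phi)\qquad\text{for all }\phi,\psi\in\G\;.
\end{equation}
Choosing $\phi=e$ and using \eqref{eq:rho}, we see that the integral $\eta^2$ converges absolutely almost surely, and that $\eta^2\in L_1$. It is $\sigma(\G)$-measurable, and hence constant if $X$ is ergodic. It remains to show $\eta^2\ge0$ and \eqref{eq:conditional:CLT}. Convergence to $\eta Z$ then follows by taking expectations and applying L\'evy's continuity theorem.

\subsection{Reductions}\label{sec:reduction}

\begin{lemma}[Degenerate cases]\label{lem:degenerate}
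If $\G$ is compact or not unimodular, then $\eta^2=0$ almost surely and $\|S_n\|_1\to0$. In the second case, $S_n=0$ almost surely.
\end{lemma}

\begin{proof}
If $\G$ is compact, then $|\A_n|\le|\G|<\infty$, so $\|S_n\|_1\to0$ by Lemma~\ref{lem:ergodic}. The same lemma for the constant \Folner\ sequence $\G$ gives $\int_\G Y_\psi|d\psi|=0$. Multiplying by $Y_e$ and conditioning yields $\eta^2=0$.

If $\G$ is not unimodular, the homomorphism $\Delta$ is unbounded. Integrating \eqref{eq:gamma} gives
\[
\int_\G\|\gamma(\psi)\|_1|d\psi|\le\frac{8\|f(X)\|_p^2}{\Delta(\phi)}\int_\G\rho(\psi)|d\psi|\qquad\text{for every }\phi\;,
\]
so the left-hand side vanishes. Thus $\eta^2=0$, and $|\A_n|\,\E[S_n^2]=\int_{\A_n}\int_{\A_n}\E[\gamma(\pi\phi^{-1})]\,|d\pi||d\phi|=0$.
\end{proof}

Since $|e^{itS_n}-1|\le|tS_n|$, the theorem holds in these cases. We may therefore assume that \emph{$\G$ is unimodular and not compact}.

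\begin{lemma}\label{lem:basic}
\textup{(i)} $|\A_n|\to\infty$. \textup{(ii)} $\eta^2\ge0$ almost surely. \textup{(iii)} If $\psi\in\Out_k$, and $D\subset\Out_k$ is a Borel set of finite measure, then $Y_\psi$ and $\int_DY_\pi|d\pi|$ are $\sigma_f(\Out_k)$-measurable up to null sets.
\end{lemma}

\begin{proof}
(i) By unimodularity, $\int_\G a_n(\psi)|d\psi|=|\A_n|^{-1}\int_{\A_n}|\A_n\phi^{-1}||d\phi|=|\A_n|$. Fatou's lemma and \eqref{eq:folner} give $\liminf|\A_n|\ge|\G|=\infty$.

(ii) Similarly, $\E[S_n^2|\G]=\int_\G a_n(\psi)\gamma(\psi)|d\psi|$, which tends to $\eta^2$ by dominated convergence.

(iii) By Fubini's theorem, $\int_Df(\pi X)|d\pi|$ is orthogonal to every element of $L_2$ that is orthogonal to all $f(\pi X)$ with $\pi\in\Out_k$. It thus lies in their closed span, and is measurable as claimed. So is $m$: Since $\G\setminus\Out_k$ has finite measure, (i) and Lemma~\ref{lem:ergodic} show that $m$ is the $L_1$-limit of $|\A_n|^{-1}\int_{\A_n\cap\Out_k}f(\pi X)|d\pi|$.
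\end{proof}

\subsection{The main argument}\label{sec:main}

\emph{Step 1: The identity.} Fix $s\in\R$. For $\phi\in\A_n$ and $k\ge0$, define
\[
S^\phi_{n,k}:=\frac{1}{\sqrt{|\A_n|}}\int_{\Out_k\cap\A_n\phi^{-1}}Y_{\pi\phi}|d\pi|
\qquad\text{and}\qquad
W^\phi_{n,k}:=\int_0^1\exp\bigl(is(uS^\phi_{n,k}+(1-u)S^\phi_{n,k+1})\bigr)du\;.
\]
Then $|W^\phi_{n,k}|\le1$, and the fundamental theorem of calculus gives
\[
e^{isS^\phi_{n,k}}-e^{isS^\phi_{n,k+1}}=is\,(S^\phi_{n,k}-S^\phi_{n,k+1})\,W^\phi_{n,k}\;.
\]
We have $S^\phi_{n,0}=S_n$ by unimodularity. On the almost sure event $\int_{\A_n}|Y_\pi||d\pi|<\infty$, we also have $S^\phi_{n,k}\to0$ as $k\to\infty$, and summing over $k$ yields
\[
e^{isS_n}-1=\frac{is}{\sqrt{|\A_n|}}\int_{\A_n\phi^{-1}}Y_{\psi\phi}W^\phi_{n,k(\psi)}|d\psi|\;.
\]
Multiply by $Y_\phi/\sqrt{|\A_n|}$, integrate over $\phi\in\A_n$, and exchange the integrals. The result is
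\begin{equation}\label{eq:identity}
S_n(e^{isS_n}-1)=is\int_\G K_n(\psi)|d\psi|
\quad\text{for}\quad
K_n(\psi):=\frac{1}{|\A_n|}\int_{\A_n\cap\psi^{-1}\A_n}Y_\phi Y_{\psi\phi}W^\phi_{n,k(\psi)}|d\phi|\;.
\end{equation}
Fubini's theorem applies here and below, since $\int_\G\|K_n(\psi)\|_1|d\psi|\le|\A_n|\|Y_e\|_2^2$. As $\E[S_n|\G]=0$, the identity implies
\begin{equation}\label{eq:delta}
\delta_n(s):=\bigl\|\E[(S_n-is\eta^2)e^{isS_n}|\G]\bigr\|_1
\le|s|\int_\G\bigl\|\E[K_n(\psi)-\gamma(\psi)e^{isS_n}|\G]\bigr\|_1|d\psi|\;.
\end{equation}

\medskip\noindent
\emph{Step 2: The integrand is dominated.} Fix $\psi$, and write $k=k(\psi)$. By \eqref{eq:shift}, we have $Y_\phi Y_{\psi\phi}W^\phi_{n,k}=(Y_eV)\circ\phi$ almost surely. Here, $V$ is the product of $Y_\psi$ and a continuous function, bounded by $1$, of the two integrals
\[
\int_{\Out_j\cap\A_n\phi^{-1}}Y_\pi|d\pi|\qquad\text{for }j=k,k+1\;.
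\]
By Lemma~\ref{lem:basic}(iii), $V$ is $\sigma_f(\Out_k)$-measurable up to null sets, and $\|V\|_p\le2\|f(X)\|_p$. Using \eqref{eq:invariance} and Lemma~\ref{lem:cov}, we obtain
\[
\bigl\|\E[Y_\phi Y_{\psi\phi}W^\phi_{n,k}|\G]\bigr\|_1=\bigl\|\Cov[f(X),V|\G]\bigr\|_1\le16\|f(X)\|_p^2\,\rho(\psi)\;.
\]
Averaging over $\phi$ and adding \eqref{eq:gamma} shows that the integrand in \eqref{eq:delta} is at most $24\|f(X)\|_p^2\,\rho(\psi)$, for all $n$ and $s$. This function is integrable by \eqref{eq:rho}.

\medskip\noindent
\emph{Step 3: The integrand vanishes pointwise.} Keep $\psi$ and $k$ fixed. The variable $R:=\int_{\B_{k+1}}|Y_\pi||d\pi|$ is almost surely finite. Both $S^\phi_{n,k}$ and $S^\phi_{n,k+1}$ differ from $S_n$ by at most $(R\circ\phi)/\sqrt{|\A_n|}$, so
\[
|W^\phi_{n,k}-e^{isS_n}|\le\min\bigl\{2,\,|s|(R\circ\phi)/\sqrt{|\A_n|}\bigr\}\;.
\]
In the definition of $K_n(\psi)$, first replace $W^\phi_{n,k}$ by $e^{isS_n}$, and then extend the integral to all of $\A_n$. By invariance and the triangle inequality,
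\begin{align*}
\bigl\|K_n(\psi)-\gamma(\psi)e^{isS_n}\bigr\|_1
\;\le\;&\E\Bigl[|Y_eY_\psi|\min\bigl\{2,\,|s|R/\sqrt{|\A_n|}\bigr\}\Bigr]+(1-a_n(\psi))\|Y_eY_\psi\|_1\\
&+\Bigl\|\frac{1}{|\A_n|}\int_{\A_n}(Y_eY_\psi)\circ\phi\;|d\phi|-\gamma(\psi)\Bigr\|_1\;.
\end{align*}
Note that $Y_eY_\psi\in L_1$. As $n\to\infty$, the first term vanishes by dominated convergence and Lemma~\ref{lem:basic}(i), the second by \eqref{eq:folner}, and the third by Lemma~\ref{lem:ergodic}. Since conditioning contracts the $L_1$-norm, the integrand in \eqref{eq:delta} tends to $0$.

\medskip\noindent
\emph{Step 4: Conclusion.} By Steps 2 and 3 and dominated convergence, $\delta_n(s)\to0$ for every $s$. Step 2 also shows $\delta_n(s)\le c|s|$, for a constant $c$ that does not depend on $n$ or $s$. Now fix $t>0$; negative values follow by conjugation. Differentiating $s\mapsto\exp(isS_n-(t^2-s^2)\eta^2/2)$ gives
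\[
e^{itS_n}-e^{-t^2\eta^2/2}=i\int_0^te^{-(t^2-s^2)\eta^2/2}\,(S_n-is\eta^2)e^{isS_n}\,ds\;.
\]
The first factor of the integrand is $\sigma(\G)$-measurable, and is at most $1$ by Lemma~\ref{lem:basic}(ii). Therefore
\[
\bigl\|\E[e^{itS_n}|\G]-e^{-t^2\eta^2/2}\bigr\|_1\le\int_0^t\delta_n(s)\,ds\;\xrightarrow{n\to\infty}\;0\;,
\]
which is \eqref{eq:conditional:CLT}, and proves Theorem~\ref{thm:CLT}.\hfill$\square$

\end{document}
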